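# A short proof of the freeness theorems for iterative and iteration $K$-semialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a simpler proof of the theorems of Ésik and Kuich stating that rational power series over a suitable commutative semiring $K$ form the free iterative and the free (partial) iteration $K$-semialgebras. The deep result on group identities used in the original proof is replaced by an elementary induction.

## 1 Introduction

The algebra $\mathbf{Reg}_\Sigma$ of regular languages over a finite alphabet $\Sigma$ has two classical axiomatizations. Salomaa's [17] rests on the unique fixed point rule. The other is equational and contains an identity for each finite group. It was proposed by Conway [8] and proved complete by Krob [13].

Ésik and Kuich [11] extended both to the algebra $K^{\mathrm{rat}}\langle\!\langle\Sigma^*\rangle\!\rangle$ of rational series over a commutative semiring $K$, building on the work of Bloom and Ésik [5] for $K=\mathbb N$. This algebra is the free iterative $K$-semialgebra when $K$ is proper. It is the free partial iteration $K$-semialgebra when $K$ is strongly proper and atomistic. There are two further versions with a total star, one for iteration semirings $K$ and one for the extension $K_\infty$ of $K$ by a point at infinity. These four statements are Theorems 7.1, 8.5, 9.5 and 11.1 of [11]. Calculi with a fixed point rule were later obtained by coalgebraic methods [7, 15].

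The main difficulty is to show that the group identities force star to respect functional simulations. In [11] this is quoted from [5], which takes it from Ésik's theorem [10] that the group identities imply the commutative identities. The proofs in [10] and [13] are long analyses of identities attached to finite semigroups, in the manner of Krohn–Rhodes theory.

In this paper we prove all four statements, as Theorems 3.1, 6.2, 7.1 and 8.1. The difficult step becomes Theorem 5.1: the linear span of a monoid of partial functions is closed under star. Its proof takes about a page and needs no wreath products, simple groups or semigroup identities. Krob's theorem comes out as a corollary. In addition, the iterative case is proved directly from the definitions, without the Conway identities or the star of a matrix. The case of $K_\infty$ is proved without normal forms of terms or an adjunction. Its statement in [11] omits hypotheses that the proof there uses, and is false without them; see Remark 8.2.

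Several ingredients are borrowed. The reduction to simulations follows [5, 11]. The stable sets of Section 3 combine Salomaa's systems of equations with the stable submodules of [2]. The induction in Section 5, which removes a non-invertible letter and passes to its image, is that of Wilke [18] and of the local divisor method of Diekert, Kufleitner and Steinberg [9]. Theorem 5.1 is in substance a form of the results of [10, 13]; our contribution is its direct proof.

The freeness proofs quote only two kinds of standard facts. One is Conway's theorem on matrices (Theorem 4.1), which does not involve the group identities. The other is that certain semirings of series are iteration semirings, which serves only to place the rational series in the classes of Sections 7 and 8.

## 2 Semialgebras, series and automata

Throughout, $K$ is a commutative semiring with $0\ne1$, and $\Sigma$ is a finite alphabet. A *$K$-semialgebra* is a semiring $A$, with unit $e$, that is also a $K$-semimodule with $k(ab)=(ka)b=a(kb)$. The elements $ke$ are central, and we read matrices over $K$ as matrices over $A$ through $k\mapsto ke$. We write $1$ for any identity matrix.

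Our semialgebras carry an ideal $I$ and an operation $^*:I\to A$. We put $a^+=aa^*$. Morphisms preserve the semialgebra operations, the ideal and star.

A series $r\in K\langle\!\langle\Sigma^*\rangle\!\rangle$ is *proper* if its constant term is $0$. The proper series form an ideal, on which $r^*=\sum_{n\geq0}r^n$. The least subsemialgebra that contains $\Sigma$ and is closed under the star of proper series is $K^{\mathrm{rat}}\langle\!\langle\Sigma^*\rangle\!\rangle$. It is *free on $\Sigma$* in a class if it belongs to the class and, for each member $(A,I,{}^*)$, each $h:\Sigma\to I$ extends to a unique morphism $h^\sharp$. Uniqueness is automatic, since $\Sigma$ generates. For existence we construct the graph of $h^\sharp$.

**Lemma 2.1** *Let $R$ be a subsemialgebra of $K\langle\!\langle\Sigma^*\rangle\!\rangle\times A$ containing the pairs $(\sigma,h(\sigma))$. Suppose that whenever $(r,a)\in R$ and $r$ is proper, $a\in I$ and $(r^*,a^*)\in R$. If $R$ is the graph of a function, then this function restricts to a morphism $h^\sharp$ extending $h$.*

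*Proof.* The domain of $R$ contains $\Sigma$ and is closed under the rational operations, and the function preserves them. □

An *automaton* is a triple $\mathcal A=(\alpha,M,\beta)$, where $\alpha$ is a row and $\beta$ a column over $K$, and $M=\sum_\sigma\sigma M_\sigma$ with square matrices $M_\sigma$ over $K$. Its *behavior* $|\mathcal A|$ is the series in which $\sigma_1\cdots\sigma_k$ has coefficient $\alpha M_{\sigma_1}\cdots M_{\sigma_k}\beta$. Equivalently, $|\mathcal A|=\alpha y$, where $y=My+\beta$. We write $Mh=\sum_\sigma h(\sigma)M_\sigma$.

A *simulation* from $\mathcal A$ to $\mathcal B=(\gamma,N,\delta)$ is a matrix $X$ over $K$ with

$$\alpha X=\gamma,\qquad MX=XN,\qquad \beta=X\delta .$$

The middle equation holds letter by letter, so also $(Mh)X=X(Nh)$. We identify a partial function $f$ between finite sets with the $0$-$1$ matrix having a $1$ at $(p,q)$ exactly when $pf=q$. The matrix of a total function is *functional*, and its transpose is *dual functional*.

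**Definition 2.2** *$K$ is* proper *if any two automata with the same behavior are joined by a finite chain of simulations, each in either direction. It is* strongly proper *if the simulations can be taken functional, dual functional or invertible diagonal. It is* atomistic *if whenever $\sum_i x_i=\sum_j y_j$ for nonempty finite families, there are $z_{ij}\in K$ with $\sum_j z_{ij}=x_i$ and $\sum_i z_{ij}=y_j$.*

In [11] the last condition is phrased with two partitions $(I_i)$, $(J_j)$ of one family $(z_\ell)$. Summing over $I_i\cap J_j$ gives the form above.

## 3 Free iterative semialgebras

A $K$-semialgebra $A$ with ideal $I$ is *iterative* if $x=ax+b$ has exactly one solution for all $a\in I$ and $b\in A$. The solution for $b=e$ is $a^*$, and the general solution is then $a^*b$. Both $K\langle\!\langle\Sigma^*\rangle\!\rangle$ and $K^{\mathrm{rat}}\langle\!\langle\Sigma^*\rangle\!\rangle$ are iterative, as comparison of coefficients shows. The goal of this section is the following theorem.

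**Theorem 3.1** *If $K$ is proper, then $K^{\mathrm{rat}}\langle\!\langle\Sigma^*\rangle\!\rangle$ is the free iterative $K$-semialgebra on $\Sigma$.*

**Lemma 3.2** *In an iterative semialgebra, a system $y=My+b$ with $M\in I^{n\times n}$ has exactly one solution.*

*Proof.* The last equation is equivalent to $y_n=M_{nn}^*(\sum_{j<n}M_{nj}y_j+b_n)$. Substitution leaves $n-1$ equations with coefficients in $I$, and induction applies. □

*Proof of Theorem 3.1.* Let $A$ be iterative and $h:\Sigma\to I$. Put $|\mathcal Ah|=\alpha y$, where $y=(Mh)y+\beta$, and let $R$ be the set of all pairs $(|\mathcal A|,|\mathcal Ah|)$.

Let $X$ be a simulation from $\mathcal A$ to $\mathcal B$. If $z=(Nh)z+\delta$, then $Xz=(Mh)Xz+\beta$, so $|\mathcal Ah|=\alpha Xz=\gamma z=|\mathcal Bh|$. As $K$ is proper, $R$ is the graph of a function.

For the closure conditions of Lemma 2.1, work in the iterative semialgebra $B=K\langle\!\langle\Sigma^*\rangle\!\rangle\times A$ and put $x_\sigma=(\sigma,h(\sigma))$. Call a finite nonempty set $Y\subseteq B$, with span $KY$, *stable* if

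$$Y\subseteq Ke+\sum_\sigma x_\sigma KY.$$

This says that $Y$, listed as a column, solves a system $y=My+\beta$ with $\sigma$ read as $x_\sigma$. By Lemma 3.2, $R$ is the union of the spans of the stable sets.

The sets $\{e\}$ and $\{x_\sigma,e\}$ are stable. Let $Y,Z$ be stable, $y\in KY$ and $z\in KZ$. Then $Y\cup Z$ and $Yz\cup Z$ are stable, so $y+z$ and $yz$ lie in $R$. Finally, write $y=ke+\sum_\sigma x_\sigma y_\sigma$ with $y_\sigma\in KY$. If the first component of $y$ is proper, then $k=0$. Hence $y$ lies in the ideal of $B$, and

$$y^*=e+\sum_\sigma x_\sigma y_\sigma y^*.$$

Thus $Yy^*\cup\{y^*\}$ is stable and $y^*\in R$. □

The equations $x=xa+b$ with $a$ proper are also uniquely solvable in the rational series. So these are free among the symmetric iterative $K$-semialgebras of [11] as well.

## 4 Partial Conway and iteration semialgebras

A *partial Conway semiring* $(A,I,{}^*)$ satisfies

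$$(a+b)^*=a^*(ba^*)^*,\qquad a,b\in I,\tag{1}$$

$$(ab)^*=1+a(ba)^*b,\qquad a\in I\text{ or }b\in I.\tag{2}$$

From (2) we get $0^*=1$, $a^*=1+aa^*=1+a^*a$, and

$$(ab)^*a=a(ba)^*.\tag{3}$$

In particular, (1) can also be written $(a+b)^*=(a^*b)^*a^*$. The next theorem is classical [8, 3]. For a partial star, see [6, Corollary 3.6 and Theorem 3.8].

**Theorem 4.1** *The star of a partial Conway semiring extends to square matrices over $I$ so that each $(A^{n\times n},I^{n\times n},{}^*)$ is a partial Conway semiring and, for every splitting with $X$ and $V$ square,*

$$\begin{pmatrix}X&Y\\U&V\end{pmatrix}^*=\begin{pmatrix}(X+YV^*U)^*&(X+YV^*U)^*YV^*\\(V+UX^*Y)^*UX^*&(V+UX^*Y)^*\end{pmatrix}.\tag{4}$$

Thus the star of a block diagonal matrix $M\oplus N$ is $M^*\oplus N^*$. Padding with zeros shows that (2) and (3) hold for rectangular matrices, one of which is over $I$. For invertible $P$, taking $a=P$ and $b=P^{-1}M$ in (3) gives

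$$(P^{-1}MP)^*=P^{-1}M^*P.\tag{5}$$

So matrices may be indexed by arbitrary finite sets.

For a finite group $G$, let $R_g$ be the $G\times G$ matrix of the map $u\mapsto ug$. The *group identity* of $G$ states that for all $x_g\in I$, the row of $(\sum_g x_gR_g)^*$ indexed by the unit of $G$ has sum $(\sum_g x_g)^*$. A *partial iteration semiring* is a partial Conway semiring satisfying all group identities. *Partial Conway* and *partial iteration $K$-semialgebras* are $K$-semialgebras that are semirings of the respective kind.

Every iterative semialgebra, and in particular $K^{\mathrm{rat}}\langle\!\langle\Sigma^*\rangle\!\rangle$, is a partial iteration semialgebra. Indeed, the right sides of (1) and (2) solve the equations defining the left sides. Moreover, if $u$ is the all-ones column and $Y=\sum_g x_gR_g$, then both $Y^*u$ and $u(\sum_g x_g)^*$ solve $y=Yy+u$.

In a partial Conway $K$-semialgebra with $h:\Sigma\to I$, we put $|\mathcal Ah|=\alpha(Mh)^*\beta$. In the iterative case this agrees with Section 3.

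**Lemma 4.2** *The rational series are exactly the behaviors of automata. If $|\mathcal Ah|$ depends only on $|\mathcal A|$, then $h^\sharp(|\mathcal A|)=|\mathcal Ah|$ defines a morphism extending $h$.*

*Proof.* Behaviors are rational by (4). It remains to check the closure conditions of Lemma 2.1 for the pairs $(|\mathcal A|,|\mathcal Ah|)$. We use the usual constructions, and each computation is valid in both components.

Scalars and letters have automata with one and two states. Sums are given by direct sums. For products, (4) yields

$$\begin{pmatrix}\alpha&0\end{pmatrix}\begin{pmatrix}M&\beta\gamma N\\0&N\end{pmatrix}^*\begin{pmatrix}\beta\gamma\delta\\ \delta\end{pmatrix}=\alpha M^*\beta\gamma(1+NN^*)\delta=(\alpha M^*\beta)(\gamma N^*\delta).$$

If $|\mathcal A|$ is proper, then $\alpha\beta=0$, so $a=\alpha M^*\beta=\alpha M^+\beta$ lies in the ideal. By (1) and (3),

$$\alpha(M+\beta\alpha M)^*\beta=\alpha M^*(\beta\alpha M^+)^*\beta=\alpha M^*\beta(\alpha M^+\beta)^*=a^+,$$

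and $a^*=e+a^+$. □

## 5 Monoids of partial functions

In this section $(A,I,{}^*)$ is a partial iteration semiring. For a monoid $T$ of $n\times n$ $0$-$1$ matrices, with the identity matrix as unit, let $AT$ be the set of finite sums $\sum_i x_it_i$ with $x_i\in A$ and $t_i\in T$. Define $IT$ likewise, with $x_i\in I$. Since $0$-$1$ matrices commute with scalars, $AT$ is a semiring.

**Theorem 5.1** *Let $T$ be a monoid of partial functions on a finite set, or a monoid of transposes of partial functions. If $M\in IT$, then $M^*\in AT$.*

The group identities are used only in the following special case.

**Lemma 5.2** *If $G$ is a group of permutations of a finite set $Q$ and $M\in IG$, then $M^*\in AG$.*

*Proof.* Let $S$ be the semiring of all matrices $\sum_g a_gR_g$ over $A$, and let $J$ be its ideal of matrices over $I$. A $G\times G$ matrix is in $S$ iff its $(u,v)$ entry depends only on $u^{-1}v$, that is, iff conjugation by every left translation fixes it. By (5), star maps $J$ into $S$. The semiring morphism

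$$\varepsilon:S\to A,\qquad \sum_g a_gR_g\mapsto\sum_g a_g,$$

maps $J$ into $I$, and the group identity of $G$ says precisely that it preserves star.

Let $M=\sum_g x_gg$ with $x_g\in I$. Put $Y=\sum_g x_gR_g$ and write $Y^*=\sum_g y_gR_g$. Consider the matrix

$$\widehat M=\sum_g x_g\,(g\otimes R_g),$$

indexed by $Q\times G$. The permutation $\pi:(q,u)\mapsto(qu,u)$ satisfies $g\otimes R_g=\pi^{-1}(1\otimes R_g)\pi$ for every $g$. Hence $\widehat M=\pi^{-1}(1\otimes Y)\pi$. As $1\otimes Y$ is block diagonal, (5) gives

$$\widehat M^*=\pi^{-1}(1\otimes Y^*)\pi=\sum_g y_g\,(g\otimes R_g).$$

Now view $\widehat M$ as a $Q\times Q$ matrix with entries in $J$. Applying $\varepsilon$ to its entries gives $M$. Formula (4), applied along the blocks, computes $\widehat M^*$ by the same sums, products and stars that compute $M^*$ from the entries of $M$. Since $\varepsilon$ preserves these operations, $M^*=\varepsilon(\widehat M^*)=\sum_g y_gg$. □

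*Proof of Theorem 5.1.* Let the matrices be $n\times n$, and write $M=x_1t_1+\dots+x_kt_k$ with $x_i\in I$ and nonzero $t_i\in T$. We use induction on $n$, for all $T$ at once, and for fixed $n$ induction on $k$.

If every $t_i$ is a permutation, then the $t_i$ generate a group inside $T$, and Lemma 5.2 applies. This covers $k=0$ and $n=1$.

Otherwise $M=L+xc$, where $x\in I$, the matrix $c\in T$ is not a permutation, and $L$ has $k-1$ terms. By the inner induction, $L^*\in AT$.

A partial function on a finite set that is not a permutation is not onto. Factoring $c$ through its image gives $c=UV$, with partial functions $U$ of size $n\times m$ and $V$ of size $m\times n$, where $1\le m<n$. In the transposed case, factor $c^{\mathsf T}$ and transpose. Put $W=xVL^*$, a matrix over $I$. By (1) and (2),

$$M^*=L^*(UW)^*=L^*+L^*\,U(WU)^*xV\,L^*.\tag{6}$$

Let $T'=\{1\}\cup VTU$. Since $(VtU)(Vt'U)=V(tct')U$, this is a monoid of $m\times m$ matrices of the same kind as $T$. We have $WU=xVL^*U\in IT'$, so $(WU)^*\in AT'$ by the outer induction.

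Finally, $UT'V\subseteq T$, because $UV=c$ and $U(VtU)V=ctc$. Hence $U(WU)^*xV\in AT$, and (6) shows that $M^*\in AT$. □

## 6 Free partial iteration semialgebras

To apply Theorem 5.1, we split a functional simulation into simulations between partial functions. This is the only use of atomicity; compare the corresponding step in [5].

**Lemma 6.1** *Let $K$ be atomistic, let $M,N$ be transition matrices of automata, and let $MX=XN$ with $X$ functional. Then*

$$M=\sum_i x_if_i,\qquad N=\sum_i x_ig_i,$$

*where each $x_i$ is a scalar multiple of a letter and $f_i,g_i$ are partial functions with $f_iX=Xg_i$.*

*Proof.* First let $C$ be a $P'\times P''$ matrix over $K$ whose rows all have sum $c$. We claim that there are $c_f\in K$, indexed by the functions $f:P'\to P''$, with $C=\sum_f c_ff$ and $c=\sum_f c_f$.

If $P'$ is empty, give the empty function the coefficient $c$. If only $P''$ is empty, then $c=0$ and the sums are empty. Otherwise add the rows one at a time. For a new row $p$ we have $\sum_f c_f=c=\sum_q C_{pq}$. Choose $z_{fq}$ with $\sum_q z_{fq}=c_f$ and $\sum_f z_{fq}=C_{pq}$, and give the extension of $f$ by $p\mapsto q$ the coefficient $z_{fq}$. This proves the claim.

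Let $X$ be the matrix of $\rho:P\to Q$. For a letter $\sigma$ and $p,q\in Q$, take the block of $M_\sigma$ with rows in $\rho^{-1}(p)$ and columns in $\rho^{-1}(q)$. Since $MX=XN$, all its rows have sum $(N_\sigma)_{pq}$, so the claim applies. Regard each resulting $f$ as a partial function on $P$. Pair it with the partial function $g=\{p\mapsto q\}$ and the coefficient $c_f\sigma$. Both $fX$ and $Xg$ send $\rho^{-1}(p)$ to $q$ and are undefined elsewhere. Summing over $\sigma,p,q,f$ gives $M$ and $N$. □

**Theorem 6.2** *If $K$ is strongly proper and atomistic, then $K^{\mathrm{rat}}\langle\!\langle\Sigma^*\rangle\!\rangle$ is the free partial iteration $K$-semialgebra on $\Sigma$.*

*Proof.* Let $A$ be a partial iteration $K$-semialgebra and $h:\Sigma\to I$. Let $X$ be a functional, dual functional or invertible diagonal simulation from $\mathcal A$ to $\mathcal B$. It suffices to prove

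$$(Mh)^*X=X(Nh)^*.\tag{7}$$

Indeed, (7) gives $|\mathcal Ah|=\alpha(Mh)^*X\delta=\alpha X(Nh)^*\delta=|\mathcal Bh|$, and then Lemma 4.2 applies by strong properness.

For invertible $X$, equation (7) is an instance of (5).

For functional $X$, let $T$ be the monoid of all $f\oplus g$, where $f,g$ are partial functions with $fX=Xg$. By Lemma 6.1, $Mh\oplus Nh\in IT$. By Theorem 5.1,

$$(Mh)^*\oplus(Nh)^*=\sum_j y_j(f_j\oplus g_j)$$

for some $y_j\in A$ and $f_j\oplus g_j\in T$. Since $f_jX=Xg_j$ for every $j$, we get (7).

For dual functional $X$, apply Lemma 6.1 to $N^{\mathsf T}X^{\mathsf T}=X^{\mathsf T}M^{\mathsf T}$ and transpose the result. The same argument then works with transposes of partial functions. □

## 7 Iteration $K$-semialgebras

An *iteration semiring* is a partial iteration semiring with $I=A$. When $K$ is one, an *iteration $K$-semialgebra* is a $K$-semialgebra that is an iteration semiring and satisfies $(ke)^*=k^*e$. In every such algebra, (1) and (3) give

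$$(ke+a)^*=k^*(k^*a)^*.\tag{8}$$

It is known [3, 5] that if $K$ is an iteration semiring, then so is $K\langle\!\langle\Sigma^*\rangle\!\rangle$, with star defined by (8) for $k\in K$ and proper $a$. By (8), the rational series form a subalgebra.

**Theorem 7.1** *If $K$ is a strongly proper atomistic iteration semiring, then $K^{\mathrm{rat}}\langle\!\langle\Sigma^*\rangle\!\rangle$ is the free iteration $K$-semialgebra on $\Sigma$.*

*Proof.* Theorem 6.2 extends $h:\Sigma\to A$ to a semialgebra morphism that preserves the star of proper series. Every rational series is $ke+r$ with $r$ proper and rational, so by (8) the morphism preserves all stars. □

We next treat the Boolean semiring $\mathbb B$. The lemma below is known [4, 1]. Our proof uses a version of the Schützenberger covering [16].

**Lemma 7.2** *$\mathbb B$ is atomistic and strongly proper.*

*Proof.* For atomicity, take $z_{ij}=x_iy_j$.

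Let $\mathcal A$ be a Boolean automaton, and let $\mathcal D$ be its subset automaton, with initial state $S_0$. Define $\mathcal C$ on the pairs $(S,q)$ with $q\in S$. A pair is initial if $S=S_0$, and final if $q$ is final. There is a $\sigma$-transition $(S,q)\to(S\sigma,q')$ for each $\sigma$-transition $q\to q'$ of $\mathcal A$.

The map $(S,q)\mapsto q$ is a functional simulation from $\mathcal C$ to $\mathcal A$. The transpose of $(S,q)\mapsto S$ is a simulation from $\mathcal D$ to $\mathcal C$, because each $q'\in S\sigma$ has a $\sigma$-predecessor in $S$ and $1+1=1$. Finally, two complete deterministic automata for the same language receive functional simulations from the accessible part of their product. □

An iteration semiring with $1^*=1$ is idempotent, since $1^*=1+1^*$. It is therefore an iteration $\mathbb B$-semialgebra, and Theorem 7.1 yields Krob's theorem.

**Corollary 7.3** *$\mathbf{Reg}_\Sigma$ is free on $\Sigma$ among the iteration semirings satisfying $1^*=1$.*

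## 8 Adjoining a point at infinity

In this section $K$ is *positive*, meaning that the map $K\to\mathbb B$ sending every nonzero element to $1$ is a morphism. Let $K_\infty=K\cup\{\infty\}$, where $\infty+k=\infty$, $0\infty=0$, and $k\infty=\infty$ for $k\neq0$. Put $0^*=1$ and $k^*=\infty$ for $k\ne0$. Let $\mathcal V$ be the variety of iteration $K_\infty$-semialgebras satisfying

$$(\infty a)^+=\infty a^+.\tag{9}$$

The semirings $K_\infty$ and $K_\infty\langle\!\langle\Sigma^*\rangle\!\rangle$ are complete, with $a^*=\sum_{n\ge0}a^n$, and hence are iteration semirings [3]. The same formula gives (9), so $K_\infty^{\mathrm{rat}}\langle\!\langle\Sigma^*\rangle\!\rangle\in\mathcal V$.

**Theorem 8.1** *If $K$ is positive, strongly proper and atomistic, then $K_\infty^{\mathrm{rat}}\langle\!\langle\Sigma^*\rangle\!\rangle$ is free on $\Sigma$ in $\mathcal V$.*

*Proof.* Let $A\in\mathcal V$ and $h:\Sigma\to A$. Let $\varphi:K^{\mathrm{rat}}\langle\!\langle\Sigma^*\rangle\!\rangle\to A$ be the morphism given by Theorem 6.2. Below, $r$ and $s$ are rational series over $K$. The first two steps use ideas from Sections 10 and 11 of [11].

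*Step 1: $\infty\varphi(s)$ depends only on the support of $s$.* The relation $\infty a=\infty b$ is a congruence of $A$, since $\infty\infty=\infty$ and $\infty a^*=\infty e+(\infty a)^+$. In the quotient every nonzero scalar acts as $1$, so the quotient is an iteration $\mathbb B$-semialgebra. There an automaton for $s$ has the same behavior as the Boolean automaton obtained by replacing its nonzero weights by $1$. By positivity, the latter accepts the support of $s$. Now apply Theorem 6.2 to $\mathbb B$, using Lemma 7.2.

*Step 2: $\varphi(r)+\infty\varphi(s)$ depends only on the series $r+\infty s$.* The support $L$ of $s$ is regular. Write $r=r_0+r_1$, where $r_1$ is the restriction of $r$ to $L$ and $r_0$ is its restriction to the complement. Both are rational, as one sees by taking the product of an automaton for $r$ with a deterministic automaton for $L$. By Step 1, $\infty\varphi(s)=\infty\varphi(r_1)+\infty\varphi(s)$. Since $1+\infty=\infty$, it follows that

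$$\varphi(r)+\infty\varphi(s)=\varphi(r_0)+\infty\varphi(s).$$

The series $r+\infty s$ determines $L$, as the set of words with coefficient $\infty$, and it then determines $r_0$. By Step 1, it determines the right side.

*Step 3: the graph.* In $K_\infty^{\mathrm{rat}}\langle\!\langle\Sigma^*\rangle\!\rangle\times A\in\mathcal V$, put

$$R_0=\{(r,\varphi(r)):r\text{ proper}\},\qquad P=R_0+\infty R_0,\qquad R=K_\infty e+P.$$

The set $R_0$ is closed under sum, product, the $K$-action and plus. So $P$ and $R$ are closed under sum, product and the $K_\infty$-action. For $p,q\in R_0$, identities (1) and (9) give

$$(p+\infty q)^*=p^*(\infty qp^*)^*=e+p^++\infty\,p^*(qp^*)^+\in e+P.$$

By (8), $R$ is closed under star. Thus $R$ is a subalgebra containing the pairs $(\sigma,h(\sigma))$. Its elements have the form $(r+\infty s,\ \varphi(r)+\infty\varphi(s))$, so by Step 2 it is the graph of a function. This function is the required morphism. □

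**Remark 8.2** Theorem 11.1 of [11] is stated for every positive commutative $K$, but its proof applies Theorem 8.5 of that paper to $K$. We have made the resulting hypotheses explicit. They cannot simply be dropped, as an argument like that of [12] shows.

The tropical semiring $K=(\mathbb N\cup\{+\infty\},\min,+)$ is positive and commutative, and for it $\mathcal V$ has a recursively enumerable set of axioms. If $K_\infty^{\mathrm{rat}}\langle\!\langle\Sigma^*\rangle\!\rangle$ were always free in $\mathcal V$, equality of tropical rational series would be recursively enumerable. Inequality is recursively enumerable, by comparing coefficients. Equality would therefore be decidable, whereas Krob [14] proved that it is not.
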